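\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathop{\mathbf{E}}}
\newcommand{\Ring}[1]{\Z/#1\Z}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\cor}{\mathrm{cor}}
\newcommand{\bias}{\mathrm{bias}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\pdeg}{\mathrm{pdeg}}

\title{Maximal separations for polynomial approximation over $\Ring{2^k}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a Boolean function $F$, let $\gamma_{d,k}(F)$ be the largest fraction of inputs on which a polynomial of degree $d$ over $\Ring{2^k}$ equals $2^{k-1}F$. This number is always at least $\frac12$. Bhrushundi, Harsha and Srinivasan found functions with $\gamma_{d,1}(F)\le\frac12+o(1)$ and $\gamma_{d,3}(F)\ge\frac9{16}-o(1)$. We show that enlarging the ring can take the agreement all the way from $\frac12$ to $1$.
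\begin{itemize}
\item For every large $d$ there is an $F$ with $\gamma_{d,d}(F)\ge1-2^{-\Omega(\sqrt d)}$ and $\gamma_{d,1}(F)\le\frac12+\exp(-2^{\Omega(\sqrt d)})$. With slower convergence in $d$, the same jump occurs already over $\Ring4$.
\item For the elementary symmetric polynomial $S_q$, with $q$ a power of $2$ and $d<q$, the best agreement over all fixed $k$ is $1-\Theta(\sqrt{1-d/q})$.
\item In the worst case the saving in degree can be exponential. Some total function has probabilistic degree $O(k)$ over $\Ring{2^k}$ and at least $2^{k-1}$ over $\F_2$. This is within a factor $O(k)$ of the largest possible gap.
\end{itemize}
We deduce corresponding separations between non-classical and classical polynomials.
\end{abstract}

\section{Introduction}

The lower bounds of Razborov~\cite{Raz} and Smolensky~\cite{Smo87,Smo93} for constant depth circuits with parity gates come from approximating such circuits by low-degree polynomials over $\F_2$. It is natural to ask how much stronger the approximators become when $\F_2$ is replaced by the ring $\Ring{2^k}$.

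Bhrushundi, Harsha and Srinivasan~\cite{BHS} made the question precise. For $F:\{0,1\}^n\to\{0,1\}$ they defined
\[
\gamma_{d,k}(F)=\max_P\ \Pr_{x\sim\{0,1\}^n}\big[P(x)=2^{k-1}F(x)\big],
\]
where $P$ ranges over polynomials of degree at most $d$ over $\Ring{2^k}$. The case $k=1$ is Razborov's model, and $\frac12\le\gamma_{d,1}(F)\le\gamma_{d,2}(F)\le\cdots$. They were motivated by Bhowmick and Lovett~\cite{BL}, who had suggested that the non-classical polynomials of Tao and Ziegler~\cite{TZ} agree with Boolean functions no more often than classical polynomials do.

For Majority this was confirmed in~\cite{BHS}, up to a constant factor in the advantage over $\frac12$. For general functions the same paper gave two separations. First, for $d$ a power of $2$, there are functions with
\[
\gamma_{2d,2}(F)\ge\tfrac34-o(1),\qquad \gamma_{3d-1,1}(F)\le\tfrac58+o(1).
\]
Second, for $q\ge4$ a power of $2$, the function $S_q(x)=\binom{|x|}{q}\bmod 2$ satisfies
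\[
\gamma_{3q/4,3}(S_q)\ge\tfrac9{16}-o(1),\qquad \gamma_{q-1,1}(S_q)\le\tfrac12+o(1),
\]
where the last bound comes from~\cite{AB,GT}. The second example refutes the suggestion of Bhowmick and Lovett. There is also a limit to any separation: if $\gamma_{d,k}(F)>1-2^{-d}$, then $\gamma_{d,k}(F)=\gamma_{d,1}(F)$~\cite{BHS}.

To our knowledge these are the best separations available. Later work has compared classical and non-classical polynomials with respect to correlation of phases~\cite{BSST}, studied pointwise approximation on the torus~\cite{BHLR}, and proved exponentially small correlation bounds over fields~\cite{CHLLTV}. It leaves open whether a polynomial over $\Ring{2^k}$ can be correct on $99\%$ of the inputs when no $\F_2$-polynomial of the same degree is correct on $51\%$.

\subsection{Our results}

\begin{enumerate}
\item We show that this can happen. The supremum of $\gamma_{d,k}(F)-\gamma_{d,1}(F)$ is therefore $\frac12$, the largest value possible. Each of the following holds for all sufficiently large $n$.
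\begin{enumerate}
\item For every large $d$ there is an $F$ such that
\[
\gamma_{d,d}(F)\ge1-2^{-\Omega(\sqrt d)},\qquad \gamma_{d,1}(F)\le\tfrac12+\exp\big(-2^{\Omega(\sqrt d)}\big)
\]
(Theorem~\ref{thm:main}).
\item The smallest possible ring suffices. For every large $d$ there is an $F$ such that
\[
\gamma_{d,2}(F)\ge1-O\Big(\frac{\log\log d}{\log d}\Big),\qquad \gamma_{d,1}(F)\le\frac12+O\Big(\frac1{\log d}\Big)
\]
(Theorem~\ref{thm:four}).
\item For the example $S_q$ of~\cite{BHS} and each $d<q$, we find the least error up to a constant factor. It is $\Theta(\sqrt{1-d/q})$ (Theorem~\ref{thm:sym}). In particular, at degree $q-1$ and for suitable $k$, the constant $\frac9{16}$ improves to $1-\Theta(1/\sqrt q)$.
\end{enumerate}
\item If the input distribution is arbitrary, the gap in agreement persists across an exponential gap in degree. We give a total function of probabilistic degree $O(k)$ over $\Ring{2^k}$, together with a distribution under which $\F_2$-polynomials of degree $2^{k-1}-1$ have agreement $\frac12+o(1)$ with it (Theorem~\ref{thm:pdeg}).
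\end{enumerate}

Two questions remain open. By the limit quoted above, the error in 1(a) cannot be below $2^{-d}$, and we do not know whether $2^{-\Omega(d)}$ is attainable. We also do not know whether an unbounded ratio of degrees is possible under the uniform distribution. For agreements $1-\varepsilon$ and $\frac12+\varepsilon$ we obtain the ratio $1+\Omega(1/\log^2(1/\varepsilon))$, which is smaller than the ratios that~\cite{BHS} obtain for their smaller gaps. As in~\cite{BHS}, our proofs use Ramsey's theorem, so $n$ is very large compared with $d$.

\subsection{Organisation}
Section~\ref{sec:prelim} sets up notation and states a transfer lemma, which is proved in Appendix~\ref{app}. Section~\ref{sec:sep} contains the separations under the uniform distribution. Section~\ref{sec:pdeg} treats probabilistic degree, and Section~\ref{sec:nc} treats non-classical polynomials.

\section{Preliminaries}\label{sec:prelim}

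We write $|x|$ for Hamming weight and $[m]$ for $\{1,\dots,m\}$. Polynomials on the Boolean cube are multilinear. A term $o(1)$ tends to zero as the number of variables grows, with all other parameters fixed.

\subsection{Binomial coefficients and weighted degree}

By Lucas's theorem, $\binom ta\bmod2$ is the product of the binary digits of $t$ in the positions where $a$ has a one. This also holds for $2$-adic integers $t$. If $t$ is an integer polynomial of degree $e$ on the cube, then $\binom ta$ is integer valued and has degree at most $ea$. Its coefficients are integers by M\"obius inversion.

Give variables $t_1,\dots,t_N$ positive integer \emph{weights} $e_1,\dots,e_N$. Let $\mc W_d$ be the $\F_2$-span of the functions
\[
\prod_j\binom{t_j}{a_j}\bmod2,\qquad \sum_je_ja_j\le d.
\]
Equivalently, $\mc W_d$ consists of the multilinear polynomials of weight at most $d$ in the binary digits of the $t_j$, where the digit of $t_j$ with place value $2^b$ has weight $2^be_j$. If $G:\Z^N\to\F_2$ depends on finitely many digits, put
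\[
\cor_d(G)=\max_{Q\in\mc W_d}\big|\E(-1)^{G+Q}\big|,
\]
where all digits are independent and uniform.

We will also need the following form of Smolensky's dimension argument~\cite{Smo93}.

\begin{lemma}\label{lem:dim}
Let $B\subseteq\F_2^n$, and let $\mc M$ be a set of monomials, each of which agrees on $B$ with a polynomial of smaller degree. Then $|B|$ is at most the number of points of $\F_2^n$ at which all members of $\mc M$ vanish.
\end{lemma}
\begin{proof}
By induction on degree, the monomials divisible by no member of $\mc M$ span all functions on $B$. The exponent vectors of these monomials are exactly the points in the statement.
\end{proof}

\subsection{Counters}

A \emph{counter} is a set $A\subseteq\{0,1\}^a$ with a function $p:A\to\Z_{\ge0}$ that vanishes at some point of $A$, called the \emph{blank}. Its \emph{order} is the least degree of an $\F_2$-polynomial that agrees with $p\bmod2$ on $A$.

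The next lemma extends the symmetrisation of Alon and Beigel~\cite{AB}, other versions of which appear in~\cite{GT,BHS,BSST}.

\begin{lemma}[Transfer]\label{lem:transfer}
For $j\in[N]$, let $(A_j,p_j)$ be a counter of order at least $e_j\ge1$. Put $A=A_1\times\dots\times A_N$, and for $z\in A^L$ put $t_j(z)=\sum_{i=1}^Lp_j(z_{i,j})$. Let $z$ be uniform in $A^L$, and let $L\to\infty$. Then $t(z)$ tends to the uniform distribution modulo any fixed power of $2$. Moreover, for fixed $G$ and $d$, uniformly over $\F_2$-polynomials $Q$ of degree at most $d$,
\[
\big|\E_z(-1)^{G(t(z))+Q(z)}\big|\le\cor_d(G)+o(1).
\]
\end{lemma}

The \emph{standard counter} of order $e$ has $A=\{0,1\}^e$, with $p$ the product of the coordinates. With standard counters of orders $e_j$, the set $A^L$ is a Boolean cube and $t_j$ is an integer polynomial of degree $e_j$. We call $F(z)=G(t(z))$ the \emph{realisation} of $G$. By Lemma~\ref{lem:transfer},
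\begin{equation}\label{eq:real}
\gamma_{d,1}(F)\le\tfrac12+\tfrac12\cor_d(G)+o(1).
\end{equation}
Dummy variables do not change $\gamma_{d,k}$, so we obtain a realisation for every large $n$.

\section{Separations under the uniform distribution}\label{sec:sep}

\subsection{A separation with very small error}

\begin{theorem}\label{thm:main}
Let $r$ be a power of $2$, let $d\ge128r^2$, and put $e=\lfloor d/(64r^2)\rfloor\ge2$. For all large $n$ there is an $F:\{0,1\}^n\to\{0,1\}$ such that
\[
\gamma_{d+1-e,\,16r^2}(F)\ge1-2^{-r}\qquad\text{and}\qquad\gamma_{d,1}(F)\le\tfrac12+\exp(-2^{r-1}).
\]
\end{theorem}

The largest admissible $r$ exceeds $\sqrt{d/512}$, which gives result 1(a). Fixing $r$ and taking $d$ large gives the ratio of degrees mentioned in the introduction.

To define the function, set
\[
m=16r,\qquad M=2^{m-r},\qquad D=rm+(m-r),\qquad e_0=d+1-eD.
\]
Since $D\le31r^2$, we have $e_0>d/2>eD$. For $t\in\Z_{\ge0}^m$, define $\Phi_a(t)$ by
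\begin{equation}\label{eq:phi}
\prod_{j=1}^m\big((1+u)^{t_j}-1\big)=\sum_{a\ge m}\Phi_a(t)u^a,
\qquad\text{so that}\qquad
\Phi_a(t)=\sum_{\substack{a_1+\dots+a_m=a\\ a_1,\dots,a_m\ge1}}\ \prod_{j=1}^m\binom{t_j}{a_j}.
\end{equation}
For each \emph{row} $i\in[M]$, take a variable $t_{i0}$ of weight $e_0$ and variables $t_i=(t_{i1},\dots,t_{im})$ of weight $e$. Let $F$ be the realisation of
\[
G=\sum_{i=1}^Mt_{i0}\,\Phi_D(t_i)\bmod2.
\]
Most of the work lies in the following bound, which we prove in Section~\ref{sec:mainlemma}.

\begin{lemma}\label{lem:main}
$\cor_d(G)\le\exp(-2^{r-1})$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:main} and \eqref{eq:real} give the bound on $\gamma_{d,1}(F)$.

For the other bound, put $u=-2$ in \eqref{eq:phi}. If some $t_j$ is even, the product vanishes, so $\sum_{a\ge m}(-2)^{a-m}\Phi_a(t)=0$. Reducing modulo $2^k$, where $k=D-m+1\le16r^2$, gives
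\[
\sum_{a=m}^{D-1}(-2)^{a-m}\Phi_a(t)\equiv2^{k-1}\Phi_D(t)\pmod{2^k}.
\]
Hence the polynomial
\begin{equation}\label{eq:P}
P=\sum_{i=1}^Mt_{i0}\sum_{a=m}^{D-1}(-2)^{a-m}\Phi_a(t_i)
\end{equation}
equals $2^{k-1}F$ modulo $2^k$, unless $t_{i1},\dots,t_{im}$ are all odd for some $i$. The probability of this exception tends to $1-(1-2^{-m})^M<2^{-r}$. The degree of $P$ is at most $e_0+e(D-1)=d+1-e$.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:main}}\label{sec:mainlemma}

We keep two digits of each $t_{ij}$, a light one and a heavy one. For each setting $x$ of the light digits, Cauchy--Schwarz bounds the correlation by the bias of a multilinear form $T_x$ in the heavy digits. We control that bias by a quantity defined through polynomials in the coefficients of $T_x$. Lemma~\ref{lem:dim} then shows that this quantity is large for most $x$. In effect each row contributes to it with probability $17^r2^{-m}$, whereas each row causes an error in \eqref{eq:P} with probability only $2^{-m}$.

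\subsubsection{Bias and matchings}

Let $V_0,\dots,V_r$ be disjoint finite sets, and consider a multilinear form over $\F_2$,
\[
T(h_0,\dots,h_r)=\sum_{v\in V_0\times\dots\times V_r}T(v)\,h_0(v_0)\cdots h_r(v_r),\qquad h_l\in\F_2^{V_l}.
\]
Its bias is $\bias(T)=\E_h(-1)^{T(h)}$. Take commuting variables $\theta_w$, for $w\in\bigcup_lV_l$, with $\theta_w^2=0$. Identify $T$ with $\sum_vT(v)\theta^v$, where $\theta^v=\theta_{v_0}\cdots\theta_{v_r}$.

Let $T^{[s]}$ be the sum of all products of $s$ distinct monomials of $T$, with $T^{[0]}=1$. We have $\sum_sT^{[s]}=\prod_v(1+T(v)\theta^v)$ and $(1+\theta^v)^2=1$. Therefore forms on the same sets satisfy
\begin{equation}\label{eq:div}
(T+T')^{[s]}=\sum_{a=0}^sT^{[a]}\,T'^{[s-a]}.
\end{equation}
Let $\rho(T)$ be the largest $s$ with $T^{[s]}\ne0$. The coefficients of $T^{[s]}$ count perfect matchings modulo $2$. They are the first hyperdeterminants of subtensors of $T$, which Amanov and Yeliussizov~\cite{AY} used to bound partition rank. We need a bound on the bias.

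\begin{lemma}\label{lem:bias}
$\bias(T)\le(1-2^{-r})^{\rho(T)}$ for $r\ge1$.
\end{lemma}
\begin{proof}
Put $s=\rho(T)$, and let $T'$ be the form on $V_1,\dots,V_r$ obtained by substituting a uniform $h_0$. We claim that $\rho(T')$ stochastically dominates $\Bin(s,\frac12)$.

Write $T=\sum_{w\in V_0}\theta_wT_w$, and put $T_I=\prod_{w\in I}T_w$. Then $T^{[s]}=\sum_{|I|=s}T_I\prod_{w\in I}\theta_w$. So, after relabelling, $T_1\cdots T_s\ne0$. Each $T_w$ has square zero, as the characteristic is $2$. It follows that the $T_I$ with $I\subseteq[s]$ of a given size are linearly independent: multiplying a relation by $T_{[s]\setminus I}$ isolates the coefficient of $T_I$.

Fix the coordinates of $h_0$ outside $[s]$. Then $T'=U+\sum_{i\le s}\xi_iT_i$, with $U$ fixed and $\xi\in\F_2^s$ uniform. For $j<s$, equation \eqref{eq:div} gives
\[
T'^{[j+1]}=\sum_{I\subseteq[s],\,|I|=j+1}T_I\prod_{i\in I}\xi_i+(\text{terms of degree at most $j$ in $\xi$}).
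\]
This expression vanishes on $B=\{\xi:\rho(T')\le j\}$. By linear independence, every monomial of degree $j+1$ agrees on $B$ with a polynomial of smaller degree. Lemma~\ref{lem:dim} gives $|B|\le\sum_{i\le j}\binom si$, which proves the claim.

Apply the claim $r$ times. The result is a random linear form whose value of $\rho$ dominates $\Bin(s,2^{-r})$. The bias of $T$ is the probability that this linear form is zero, which is at most $(1-2^{-r})^s$.
\end{proof}

\subsubsection{Varying the light digits}

Fix $Q\in\mc W_d$. Let $y_{i0}$ be the lowest digit of $t_{i0}$. For $j\in[m]$, let $x_{ij}$ and $y_{ij}$ be the digits of $t_{ij}$ with place values $1$ and $m$. Thus $y_{i0},x_{ij},y_{ij}$ have weights $e_0,e,em$. Fix all other digits arbitrarily, and let $g(x,y)$ be the resulting restriction of $G+Q$. It suffices to bound $|\E(-1)^g|$.

Split $[m]$ into groups $I_1,\dots,I_r$ of size $16$. Put $V_0=[M]\times\{0\}$ and $V_l=[M]\times I_l$. For $v\in V_0\times\dots\times V_r$, let $T_x(v)$ be the coefficient of $y_{v_0}\cdots y_{v_r}$ in $g$. It is a polynomial in $x$.

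The weight of $g$ is at most
\[
d+1=e_0+r\cdot em+e(m-r),
\]
and $e(m-r)$ is smaller than the weight of every $y$-variable. So a monomial of $g$ that contains $y_{v_0}\cdots y_{v_r}$ contains no further $y$-variable, and at most $m-r$ of the $x$-variables. Consequently, differentiating $g$ once in a direction $h_l\in\F_2^{V_l}$ for each $l$ leaves exactly $T_x(h_0,\dots,h_r)$. Applying Cauchy--Schwarz once for each $V_l$, as in~\cite{BNS}, gives
\begin{equation}\label{eq:cs}
\big|\E_{x,y}(-1)^{g}\big|^{2^{r+1}}\le\E_x\bias(T_x).
\end{equation}

Next we find the part of $T_x(v)$ of degree $m-r$. It comes from monomials of weight exactly $d+1$, so $Q$ does not contribute. By \eqref{eq:phi} and Lucas's theorem, $\Phi_D(t_i)\bmod2$ is the sum of all monomials of weight $eD$ that use at least one digit of each of $t_{i1},\dots,t_{im}$. Those that use a fixed digit have lost weight in $g$.

Call $v$ \emph{diagonal} if it lies in a single row, say $v=((i,0),(i,j_1),\dots,(i,j_r))$. In that case put
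\[
\mu_v=\prod_{j\in[m]\setminus\{j_1,\dots,j_r\}}x_{ij}.
\]
The $m-r$ light digits in a monomial of full weight must cover all the remaining indices $j$. Hence the part of $T_x(v)$ of degree $m-r$ is $\mu_v$ if $v$ is diagonal, and zero otherwise.

Call row $i$ \emph{active} at $x$ if $\mu_v(x)=1$ for some diagonal $v$ in that row. This means that $x_i$ has at most one zero in each group. So the rows are active independently, each with probability $p=17^r2^{-m}$.

\begin{lemma}\label{lem:dom}
For uniform $x$, the number $\rho(T_x)$ stochastically dominates $\Bin(M,p)$.
\end{lemma}
\begin{proof}
Let $1\le s\le M$ and $B=\{x:\rho(T_x)<s\}$. Choose diagonal tuples $v^1,\dots,v^s$ in distinct rows. The coefficient of $\theta^{v^1}\cdots\theta^{v^s}$ in $T_x^{[s]}$ is a sum over the partitions of the union of these tuples into $s$ tuples. Each partition contributes the product of the corresponding coefficients of $T_x$. Every partition other than $\{v^1,\dots,v^s\}$ uses a tuple that is not diagonal. The coefficient is therefore $\mu_{v^1}\cdots\mu_{v^s}$ plus terms of smaller degree, and it vanishes on $B$.

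By Lemma~\ref{lem:dim}, $|B|$ is at most the number of points at which all the products $\mu_{v^1}\cdots\mu_{v^s}$ vanish. These are the points with fewer than $s$ active rows.
\end{proof}

Lemmas~\ref{lem:bias} and~\ref{lem:dom} give
\[
\E_x\bias(T_x)\le(1-2^{-r}p)^M\le\exp\big(-(17/4)^r\big).
\]
By \eqref{eq:cs}, $|\E(-1)^g|\le\exp(-\frac12(17/8)^r)\le\exp(-2^{r-1})$. This proves Lemma~\ref{lem:main}. \qed

\subsection{The full gap modulo $4$}

\begin{theorem}\label{thm:four}
Let $m\ge2$ and $d\ge2^{m+1}$. For all large $n$ there is an $F:\{0,1\}^n\to\{0,1\}$ such that
\[
\gamma_{d-1,2}(F)\ge1-\frac{1+\ln m}{m}\qquad\text{and}\qquad\gamma_{d,1}(F)\le\frac12+\frac1m.
\]
\end{theorem}

\begin{proof}
Put $e_j=2^j$ for $1\le j<m$, and $e_m=d+1-2^m$. The partial sums $d_j=e_1+\dots+e_j$ satisfy
\begin{equation}\label{eq:tri}
d_m=d-1,\qquad d_j+1<2e_j\quad(j\in[m]).
\end{equation}
Let $M=\lceil2^m(\ln m)/m\rceil$. Take variables $t_{ij}$ of weight $e_j$, for $i\in[M]$ and $j\in[m]$. The digits of $t_{1j},\dots,t_{Mj}$ form \emph{layer} $j$. Write $t_{ij}\equiv x_{ij}+2y_{ij}\pmod4$ with $x_{ij},y_{ij}\in\{0,1\}$. Let $F$ be the realisation of
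\[
G=\sum_{s=1}^mG_s,\qquad G_s=\sum_{i=1}^My_{is}\prod_{j\ne s}x_{ij}\bmod 2.
\]
The polynomial $P=\sum_i\prod_jt_{ij}$ has degree $d-1$, and $P\equiv\sum_i\prod_jx_{ij}+2G\pmod4$. So it differs from $2F$ with probability at most $M2^{-m}+o(1)$, which is below $(1+\ln m)/m$ for large $n$.

By \eqref{eq:real}, it remains to show that $\cor_d(G)\le1/m$. Let $Q\in\mc W_d$. Write $Q=Q_0+\dots+Q_m$, where $Q_s$ collects the monomials that meet each of the layers $s+1,\dots,m$ but, if $s\ge1$, miss layer $s$. Such a monomial uses exactly one digit from each layer $j>s$, and this digit is one of the $x_{ij}$. Indeed, suppose that this holds for the layers above $j$. Then the weight left for layer $j$ is at most $d_j+1$, and \eqref{eq:tri} applies.

Let $\chi_s$ be the indicator of the event that $\prod_{j\ne s}x_{ij}=0$ for all $i$. Define
\[
H_s=Q_0+\sum_{j=1}^s(G_j+Q_j),\qquad C_s=\E\big[\chi_{s+1}\cdots\chi_m\,(-1)^{H_s}\big].
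\]
Then $C_m=\E(-1)^{G+Q}$. We claim that $|C_s|\le C_{s-1}$ for $s\ge1$.

In $H_s$ the digits $y_{is}$ occur only in $G_s$. Averaging over them gives
\[
C_s=\E\big[\chi_s\cdots\chi_m\,(-1)^{Q_s}(-1)^{H_{s-1}}\big].
\]
Now fix every digit except $\xi=(x_{1s},\dots,x_{Ms})$. Then $Q_s$ is constant, and $H_{s-1}$ is a homogeneous linear form in $\xi$. The product $\chi_s\cdots\chi_m$ is either zero or the indicator of a linear subspace. Hence $\E_\xi[\chi_s\cdots\chi_m(-1)^{H_{s-1}}]\ge0$, and the triangle inequality proves the claim.

Finally, $\chi_1\cdots\chi_m=1$ exactly when every row $(x_{i1},\dots,x_{im})$ has at least two zeros. Thus
\[
|C_m|\le\E[\chi_1\cdots\chi_m]=\big(1-(m+1)2^{-m}\big)^M\le\frac1m.\qedhere
\]
\end{proof}

\subsection{The optimal error for $S_q$}

For $d<q$ we have $\gamma_{d,1}(S_q)=\frac12+o(1)$~\cite{AB,GT}. Larger rings behave as follows.

\begin{theorem}\label{thm:sym}
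Let $q=2^\ell$, let $0\le d<q$, and put $\eta=1-d/q$.
\begin{enumerate}
\item There is a $k$, independent of $n$, such that $\gamma_{d,k}(S_q)\ge1-2\sqrt\eta-o(1)$.
\item For every fixed $k$, $\gamma_{d,k}(S_q)\le1-\sqrt\eta/30+o(1)$.
\end{enumerate}
\end{theorem}

Let $\nu$ denote the $2$-adic valuation, extended to an algebraic closure of $\Q_2$. A \emph{unit} is a number of valuation zero.

\begin{proof}[Proof of part 1]
We may assume $\eta\le\frac14$. Put $s=q-d$, and let $b\ge2$ be the largest power of $2$ with $sb^2\le q$. Then $1/b<2\sqrt\eta$. Define
\[
U(w)=1-\binom{w+b-1}{b-1},\qquad
R(t)=\frac1{q!}\;t^{q/b}\,U\Big(\frac b{2t}\Big)^s\prod_{\substack{0\le i<q\\ b\,\nmid\, i}}(t-i).
\]
We have $U(0)=0$ and $s\deg U\le q/b$. So $t^{q/b}U(b/(2t))^s$ is a polynomial of degree at most $q/b-s$, and $R\in\Q[t]$ has degree at most $d$.

Let $t$ be an integer not divisible by $b$. Then $w=b/(2t)$ is a $2$-adic integer not divisible by $b$, so $U(w)$ is a unit by Lucas's theorem. Also $t/(t-i)$ is a unit whenever $b\mid i$. Thus $R(t)$ is a unit multiple of $\binom tq$, and in particular it is congruent to $\binom tq$ modulo $2$.

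Write $R(t)=\sum_{a\le d}c_a\binom ta$, and choose $k$ so that every $2^{k-1}c_a$ has odd denominator. Then $2^{k-1}R(|x|)$ reduces to a polynomial of degree at most $d$ over $\Ring{2^k}$. It equals $2^{k-1}S_q(x)$ whenever $b\nmid|x|$, an event of probability $1-1/b+o(1)$.
\end{proof}

Part 2 reduces to a statement in one variable. Given $R\in\Q[t]$, call an integer $t$ \emph{correct} if $R(t)-\binom tq\in2\Z$. The correct integers form a periodic set.

\begin{lemma}\label{lem:uni}
If $\deg R\le d$ and the incorrect integers have density at most $\varepsilon>0$, then $\varepsilon\ge\sqrt\eta/30$.
\end{lemma}

\begin{proof}[Proof of part 2]
Let $P$ have degree at most $d$ over $\Ring{2^k}$. We symmetrise as in~\cite{AB}. Colour the monomials of top degree by their coefficients, take a large homogeneous set of variables, and fix the other variables. What remains is a symmetric polynomial plus a polynomial of smaller degree. Repeat with the latter.

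Restrictions preserve symmetry. So this partitions the cube into subcubes of dimension tending to infinity, on each of which $P$ is symmetric. On such a subcube, $P=\sum_{a\le d}c_a\binom{|x|}a$ with integers $c_a$, and $|x|$ is nearly uniform modulo any fixed power of $2$. Apply Lemma~\ref{lem:uni} to $R(t)=2^{1-k}\sum_ac_a\binom ta$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:uni}]
We may assume $\varepsilon<1/30$, so $R\ne0$. Write $R(t)=c\prod_\alpha(t-\alpha)$. The idea is that almost every residue class modulo $q$ needs its own root, and that a shortage of roots in one place affects the size of $R$ elsewhere.

\emph{Counting roots.} For $0\le i\le\ell$, a \emph{ball} of level $i$ is a residue class $B$ modulo $2^i$. Its \emph{size} is $|B|=q/2^i$. The balls form a binary tree whose leaves have level $\ell$. Put
\[
\omega(B)=\sum_\alpha\big(\min\{\nu(t-\alpha),i\}-\min\{\nu(t-\alpha),i-1\}\big),\qquad\delta(B)=|B|-\omega(B).
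\]
These do not depend on the choice of $t\in B$. A root contributes to at most one of the two children $B',B''$ of $B$, and if it does, it contributes $1$ to $B$. Hence
\[
\delta(B)\le\delta(B')+\delta(B''),\qquad\delta(\Z)\ge q-d=\eta q.
\]

Call a leaf \emph{good} if it contains two correct integers that differ by $q$. At most $2\varepsilon q$ leaves are not good. In a good leaf, name the two integers $t_1,t_2$ so that $R(t_1)$ is odd and $R(t_2)$ is even. Some root then has $\nu(t_2-\alpha)>\nu(t_1-\alpha)=\ell$, so $\omega\ge1$ on this leaf.

Call a good leaf \emph{simple} if $\omega<2$ on it. There, no second root has $\nu(t_1-\alpha)\ge\ell$. If $B_0=\Z,B_1,\dots,B_\ell$ is the path to a simple leaf, it follows that
\[
0=\nu(R(t_1))=\nu(c)+\sum_\alpha\min\{\nu(\alpha),0\}+\sum_{i=1}^\ell\omega(B_i).
\]
So $\sum_{i\ge1}\delta(B_i)$ is the same for all simple leaves. For a ball $B$ containing a simple leaf, let $H(B)$ be the sum of $\delta$ along the path from $B$ to that leaf, excluding $B$ itself. This does not depend on the chosen leaf.

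\emph{Removing bad balls.} Let $\beta(B)$ and $g(B)$ count the leaves in $B$ that are not good and good, respectively. Put $\tau(B)=\beta(B)+(\omega(B)-g(B))$. Both summands are nonnegative, and their difference is $\delta(B)$. Thus
\[
|\delta(B)|\le\tau(B),\qquad\tau(B')+\tau(B'')\le\tau(B),\qquad\tau(\Z)\le4\varepsilon q.
\]
Call $B$ \emph{light} if $\tau(B)<|B|$, and \emph{heavy} otherwise. The ball $\Z$ is light, every light leaf is simple, and every other light ball has a light child. Following light children shows that $|H(B)|\le|B|$ for every light $B$.

Let $\mc C$ be the family of maximal balls that have a heavy child. Its members are disjoint, so $\sum_{C\in\mc C}|C|\le2\tau(\Z)\le\kappa q$, where $\kappa=8\varepsilon<\frac12$. Every ball that is not strictly inside a member of $\mc C$ is light. We claim that each such ball satisfies
\begin{equation}\label{eq:tree}
\delta(B)\le H(B)+X(B),\qquad\text{where}\quad X(B)=\frac2{|B|}\sum_{C\in\mc C,\ C\subseteq B}|C|^2.
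\end{equation}
For $B\in\mc C$ this holds because $X(B)=2|B|$. For a leaf it holds because $\delta(B)\le0=H(B)$. Otherwise, induction gives
\[
H(B)=H(B')+\delta(B')\ge2\delta(B')-X(B'),
\]
and likewise for $B''$. Averaging the two inequalities proves \eqref{eq:tree}.

\emph{Choosing a leaf.} Let $\lambda$ be a leaf outside all members of $\mc C$, with path $B_0,\dots,B_\ell$. By \eqref{eq:tree}, $H(B_{i-1})\le2H(B_i)+X(B_i)$. Let $\Delta(\lambda,C)$ be the size of the smallest ball containing $\lambda$ and $C$. Then
\begin{equation}\label{eq:marc}
\eta q\le H(B_0)+X(B_0)\le\sum_{i=0}^\ell2^iX(B_i)\le\frac{8q}3\sum_{C\in\mc C}\frac{|C|^2}{\Delta(\lambda,C)^2}.
\end{equation}
Discard every leaf with $\Delta(\lambda,C)\le|C|/(2\kappa)$ for some $C$. This removes at most $q/2$ leaves, including all those inside members of $\mc C$.

For $2^j>|C|$, at most $2^{j-1}$ leaves have $\Delta(\lambda,C)=2^j$. So the sum of $\Delta(\lambda,C)^{-2}$ over the remaining leaves is at most $2\kappa/|C|$. The last sum in \eqref{eq:marc} therefore totals at most $2\kappa^2q$ over the remaining leaves, and it is at most $4\kappa^2$ for one of them. Hence $\eta\le\frac{32}3\kappa^2<900\varepsilon^2$.
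\end{proof}

\section{An exponential gap in probabilistic degree}\label{sec:pdeg}

Let $\pdeg_{\varepsilon,k}(F)$ be the least $d$ for which some random polynomial $P$ of degree at most $d$ over $\Ring{2^k}$ satisfies $\Pr_P[P(z)=2^{k-1}F(z)]\ge1-\varepsilon$ at every $z$. Lifting $P$ to the integers and taking $\binom P{2^{k-1}}\bmod2$ shows that
\[
\pdeg_{\varepsilon,1}(F)\le2^{k-1}\,\pdeg_{\varepsilon,k}(F).
\]
For constant $\varepsilon$, this is tight up to a factor $O(k)$.

\begin{theorem}\label{thm:pdeg}
For every $k\ge2$ and $\delta>0$ there are a total Boolean function $F$ and a distribution $\mu$ on its inputs with the following properties.
\begin{enumerate}
\item $\pdeg_{\varepsilon,k}(F)=O(k+\log(1/\varepsilon))$ for all $0<\varepsilon<\frac12$, with an absolute implied constant.
\item Under $\mu$, every $\F_2$-polynomial of degree less than $2^{k-1}$ agrees with $F$ with probability at most $\frac12+\delta$.
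\end{enumerate}
\end{theorem}

Put $K=2^{k-1}$. If $K$ divides $|x|$, then the linear polynomial $|x|$ represents the bit $|x|/K\bmod2$ over $\Ring{2^k}$. We attach to $x$ a certificate of divisibility that can be checked locally but does not help to compute this bit. It uses additive secret sharing with refreshed shares, in the manner of the private circuits of Ishai, Sahai and Wagner~\cite{ISW}.

Let $h=2K-1$, and let $\mathbb K$ be a finite field of odd size with an element $\zeta$ of multiplicative order $K$. The unknowns are $x\in\{0,1\}^h$, vectors $s_0,\dots,s_h\in\mathbb K^K$, and elements $u_{ij}\in\mathbb K$ for $i\in[h]$ and $0\le j\le K$. The equations are
\begin{equation}\label{eq:cert}
s_0=s_h=(1,0,\dots,0),\qquad u_{i0}=u_{iK}=0,\qquad s_{ij}=\zeta^{x_i}s_{i-1,j}+u_{ij}-u_{i,j-1},
\end{equation}
for $i\in[h]$ and $j\in[K]$. Encode each field element by its indicator vector in $\{0,1\}^{|\mathbb K|}$. Let $A$ be the set of encoded solutions.

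Summing over $j$ shows that the coordinates of $s_i$ add up to $\zeta^{x_1+\dots+x_i}$. So every solution has $|x|\in\{0,K\}$; call such $x$ \emph{valid}. Conversely, for valid $x$, any $s_1,\dots,s_{h-1}$ with these sums extend to a unique solution. The number of solutions above a valid $x$ is thus a power of $|\mathbb K|$, which is odd. Put $p=|x|/K$ on $A$.

\begin{lemma}\label{lem:order}
The counter $(A,p)$ has order at least $K$.
\end{lemma}
\begin{proof}
Let $f$ be a monomial of degree less than $K$ in the bits of the encoding. For valid $x$, let $\bar f(x)\in\F_2$ be the sum of $f$ over the solutions above $x$. Let $I$ be the set of $i$ for which $f$ reads $x_i$ or some $u_{ij}$. Then $|I|<K$. There is also a column $j^*$ such that $f$ reads no $s_{ij^*}$.

Suppose that valid $x$ and $x'$ agree on $I$. Add $c_i=\zeta^{x'_1+\dots+x'_i}-\zeta^{x_1+\dots+x_i}$ to each $s_{ij^*}$, and recompute $u$. Since $c_0=c_h=0$, this is a bijection from the solutions above $x$ to those above $x'$. For $i\in I$ we have $c_i=\zeta^{x_i}c_{i-1}$, so the $u_{ij}$ do not change. The bijection therefore preserves $f$. Hence $\bar f$ depends only on the coordinates in $I$, and it agrees on valid inputs with a polynomial of degree less than $K$.

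Suppose that $p\bmod2$ had degree less than $K$ on $A$. Summing over solutions would give a polynomial $Q(x)$ of degree less than $K$, with $Q(0)=0$ and $Q(x)=1$ whenever $|x|=K$. A monomial of degree $a<K$ equals $1$ at $\binom{2K-1-a}{K-1}$ points of weight $K$. By Lucas's theorem this number is odd exactly when $a=0$. So $\sum_{|x|=K}Q(x)=Q(0)=0$. But that sum is $\binom{2K-1}{K}\equiv1\pmod 2$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pdeg}]
For $z\in A^L$ let $F(z)=\sum_ip(z_i)\bmod2$, and let $F=0$ on the rest of the cube. Let $\mu$ be uniform on $A^L$. Apply Lemma~\ref{lem:transfer} with $N=1$, $e_1=K$, $d=K-1$ and $G(t)=t\bmod2$. Here $\mc W_d$ contains only constants, so $\cor_d(G)=0$. This gives part 2 for large $L$.

For part 1, list the following integer polynomials of degree at most $5$, for each of the $L$ positions.
\begin{itemize}
\item For each encoded field element, take the pairwise products of its bits, and $1$ minus their sum.
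\item For each scalar equation in \eqref{eq:cert} and each assignment to its unknowns that violates it, take the product of the indicators of the assigned values.
\end{itemize}
All of these vanish on $A^L$, and at every other point one of them equals $1$.

As in~\cite{Raz}, let $W$ be $1$ minus the sum of a uniformly random subset of the list. Then $W=1$ on $A^L$, and at any other point $W$ is even with probability $\frac12$. Multiply $O(k+\log(1/\varepsilon))$ independent copies of $W$. By the Chernoff bound, at each point outside $A^L$ the product is divisible by $2^k$ with probability at least $1-\varepsilon$. Finally multiply by the sum of all the $x$-coordinates of $z$, which equals $2^{k-1}F(z)$ modulo $2^k$ on $A^L$.
\end{proof}

\section{Consequences for non-classical polynomials}\label{sec:nc}

A \emph{non-classical polynomial} of degree at most $d$ is a map $\F_2^n\to\mathbb R/\Z$ whose additive derivatives of order $d+1$ all vanish. These maps form a group. If $P$ is an integer polynomial of degree at most $a$, then $P/2^j\bmod1$ is a non-classical polynomial of degree at most $a+j-1$~\cite[Lemma 1.7]{TZ}. Let $\gamma_d^{\rm nc}(F)$ be the largest agreement between $F/2$ and a non-classical polynomial of degree at most $d$.

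\begin{corollary}\label{cor:nc}
The function of Theorem~\ref{thm:main} satisfies $\gamma^{\rm nc}_d(F)\ge1-2^{-r}$. The function of Theorem~\ref{thm:four} satisfies $\gamma^{\rm nc}_d(F)\ge1-(1+\ln m)/m$.
\end{corollary}
\begin{proof}
Divide \eqref{eq:P} by $2^k$, where $k=D-m+1$. The terms with index $a$ have degree at most $e_0+ea$ and denominator $2^{D-a+1}$. Since $a\le D-1$, their non-classical degree is at most $e_0+ea+D-a\le d+2-e\le d$. In Theorem~\ref{thm:four}, $P$ has degree $d-1$, so $P/4$ has non-classical degree at most $d$.
\end{proof}

Similarly, dividing by $2^k$ in Theorem~\ref{thm:pdeg} gives total functions whose non-classical probabilistic degree is $O(k)$ and whose classical probabilistic degree is at least $2^{k-1}$. Finally, we can keep the degree fixed and let the classical agreement tend to exactly $\frac12$, as in the counterexample of~\cite{BHS}.

\begin{theorem}
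For every $\varepsilon>0$ there are an integer $d$ and functions $F:\{0,1\}^n\to\{0,1\}$, for all large $n$, such that
\[
\gamma_d^{\rm nc}(F)\ge1-\varepsilon\qquad\text{and}\qquad\gamma_{d,1}(F)\le\tfrac12+o(1).
\]
\end{theorem}
\begin{proof}
Choose a power of two $q\ge4$ with $2/\sqrt q<\varepsilon$. Apply the proof of Theorem~\ref{thm:sym}(1) at degree $q-1$. It gives an integer $k$, a power of two $b>\sqrt q/2$, and an integer combination $P(t)$ of the $\binom ta$ with $a<q$, such that $P(t)\equiv2^{k-1}\binom tq\pmod{2^k}$ whenever $b\nmid t$.

Give $t$ weight $k$, put $d=kq-1$, and let $F$ be the realisation of $G(t)=\binom tq\bmod2$. The function $G$ is a single digit of weight $d+1$, so $\cor_d(G)=0$, and \eqref{eq:real} bounds $\gamma_{d,1}(F)$. The map $P(t(z))/2^k$ has non-classical degree at most $k(q-1)+k-1=d$. It agrees with $F/2$ with probability at least $1-1/b-o(1)$.
\end{proof}

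{\small
\begin{thebibliography}{99}
\bibitem{AB} N. Alon and R. Beigel. Lower bounds for approximations by low degree polynomials over $\Z_m$. In \emph{Proc.\ 16th Conference on Computational Complexity}, 184--187, 2001.
\bibitem{AY} A. Amanov and D. Yeliussizov. Tensor slice rank and Cayley's first hyperdeterminant. arXiv:2107.08864.
\bibitem{BNS} L. Babai, N. Nisan and M. Szegedy. Multiparty protocols, pseudorandom generators for logspace, and time-space trade-offs. \emph{J. Comput.\ System Sci.}, 45:204--232, 1992.
\bibitem{BSST} A. Berger, A. Sah, M. Sawhney and J. Tidor. Non-classical polynomials and the inverse theorem. arXiv:2107.07495.
\bibitem{BL} A. Bhowmick and S. Lovett. Nonclassical polynomials as a barrier to polynomial lower bounds. In \emph{Proc.\ 30th Computational Complexity Conference}, 72--87, 2015.
\bibitem{BHS} A. Bhrushundi, P. Harsha and S. Srinivasan. On polynomial approximations over $\Ring{2^k}$. In \emph{Proc.\ 34th STACS}, 12:1--12:12, 2017. Full version: arXiv:1701.06268.
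\bibitem{BHLR} A. Bhrushundi, K. Hosseini, S. Lovett and S. Rao. Torus polynomials: an algebraic approach to ACC lower bounds. arXiv:1804.08176.
\bibitem{CHLLTV} E. Chattopadhyay, P. Hatami, C. H. Lee, S. Lovett, A. Tal and E. Viola. Exponential correlation bounds for polynomials. arXiv:2609.28839.
\bibitem{GT} B. Green and T. Tao. The distribution of polynomials over finite fields, with applications to the Gowers norms. \emph{Contrib.\ Discrete Math.}, 4:1--36, 2009.
\bibitem{GX} L. Guo and B. Xie. Structure theorems of mixable shuffle algebras and free commutative Rota--Baxter algebras. arXiv:0807.2267.
\bibitem{ISW} Y. Ishai, A. Sahai and D. Wagner. Private circuits: securing hardware against probing attacks. In \emph{Proc.\ CRYPTO}, 463--481, 2003.
\bibitem{Rad} D. E. Radford. A natural ring basis for the shuffle algebra and an application to group schemes. \emph{J. Algebra}, 58:432--454, 1979.
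\bibitem{Raz} A. A. Razborov. Lower bounds on the size of bounded depth circuits over a complete basis with logical addition. \emph{Math.\ Notes}, 41:333--338, 1987.
\bibitem{Smo87} R. Smolensky. Algebraic methods in the theory of lower bounds for Boolean circuit complexity. In \emph{Proc.\ 19th STOC}, 77--82, 1987.
\bibitem{Smo93} R. Smolensky. On representations by low-degree polynomials. In \emph{Proc.\ 34th FOCS}, 130--138, 1993.
\bibitem{TZ} T. Tao and T. Ziegler. The inverse conjecture for the Gowers norm over finite fields in low characteristic. \emph{Ann.\ Comb.}, 16:121--188, 2012.
\end{thebibliography}
}

\appendix
\section{Proof of Lemma~\ref{lem:transfer}}\label{app}

As in~\cite{BSST}, Ramsey's theorem leads here to quasisymmetric polynomials. We handle them by writing them in terms of products in a finite group.

Let $o\in A$ be the tuple of blanks. The degree of a function $A\to\F_2$ is the least degree of a polynomial representing it. Choose a basis $\mc B$ of the functions vanishing at $o$, such that for each $s$ its members of degree at most $s$ span all such functions of degree at most $s$. A word $u=f_1\cdots f_l$ over $\mc B$ has \emph{weight} $\sum_i\deg f_i$. It defines a function on strings $z$ over $A$ of any length,
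\[
[u](z)=\sum_{i_1<\dots<i_l}f_1(z_{i_1})\cdots f_l(z_{i_l}).
\]
Put $\phi(z)=\sum_u[u](z)\,u$, an element of the free associative algebra $\F_2\langle\mc B\rangle$. Then $\phi(zz')=\phi(z)\phi(z')$ and $\phi(o)=1$.

The shuffle product of two words is the sum of all their interleavings. We use the following result, for which see also~\cite[Section 3]{GX}.

\begin{theorem}[Radford~\cite{Rad}]
Let $\mc T$ be the set of concatenation powers $w^{2^i}$, $i\ge0$, of Lyndon words $w$ over a finite ordered alphabet. The shuffle products of the finite subsets of $\mc T$ form a basis of the $\F_2$-vector space spanned by all words.
\end{theorem}

The only other fact about $\mc T$ that we need is that it contains every word of one letter.

\paragraph{Step 1: strings that move one counter.}
We claim that for each $j$ there is a string $\sigma_j$ such that
\begin{itemize}
\item $t_j(\sigma_j)$ is odd, and $t_{j'}(\sigma_j)=0$ for $j'\ne j$;
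\item $\phi(\sigma_j)-1$ involves only words of weight at least $e_j$.
\end{itemize}
We use strings that are blank outside component $j$. Restricting to that component does not increase degrees, and by multilinearity the second condition does not depend on the choice of $\mc B$. So we may assume that $N=1$ and that $f=p_1\bmod2$ belongs to $\mc B$. Write $e=e_1$.

The functions $[u]$ are linearly independent. To see this, restrict a relation to strings whose length is that of its shortest word. Also, $[u][v]$ is the sum of $[w]$ over the interleavings $w$ of $u$ and $v$, plus terms in which positions coincide. The latter form a combination of shorter words, of weight at most that of $uv$.

The shuffle product is homogeneous in both length and weight. So Radford's theorem and induction on length give two facts about the products $b_S=\prod_{u\in S}[u]$, for finite $S\subseteq\mc T$. They are linearly independent. And each $[u]$ is a combination of those whose total weight is at most the weight of $u$.

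Consider the span of the $b_S$ for which every member of $S$ has weight less than $e$. It is an algebra, because $[u]^2=[u]$. It contains the finitely many $[u]$ of weight less than $e$, and hence every function of them. It does not contain $[f]=b_{\{f\}}$, since $\deg f\ge e$.

So there are strings $\sigma,\sigma'$ such that $t_1(\sigma)\not\equiv t_1(\sigma')\pmod2$, while $\phi(\sigma)\equiv\phi(\sigma')$ modulo words of weight at least $e$. Modulo those words we also have $\phi(\sigma')^{2^e}\equiv1$. The string consisting of $\sigma$ followed by $2^e-1$ copies of $\sigma'$ proves the claim.

\paragraph{Step 2: Ramsey's theorem.}
From now on, work modulo words of weight greater than $d$. The elements with constant term $1$ form a finite group $\Gamma$. Call a function of $z_1,\dots,z_L$ \emph{structured} if it has the form
\[
\lambda\big(c_0\phi(z_1)c_1\cdots\phi(z_L)c_L\big),
\]
with $c_i\in\Gamma$ and $\lambda$ a linear functional. Fixing some of the positions preserves this property.

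The polynomial $Q$ is a combination of terms $f_1(z_{i_1})\cdots f_l(z_{i_l})$, where $i_1<\dots<i_l$ and $f_1\cdots f_l$ is a word of weight at most $d$. Let $l\le d$ be the largest length that occurs. Colour each $l$-set of positions by its list of coefficients. The number of colours is bounded, so there is a homogeneous set whose size tends to infinity with $L$.

After any fixing of the other positions, $Q$ is a combination of the $[u]$, which is structured, plus terms of length less than $l$. Repeat the argument with those terms. After at most $d$ rounds, $A^L$ is partitioned into boxes whose number of free positions tends to infinity, uniformly in $Q$. On each box, $Q$ is a constant plus a sum of $d$ structured functions.

\paragraph{Step 3: planting uniform counters.}
Fix a box, and number its free positions consecutively. Let $q>d$ be any fixed power of $2$ that is a period of $G$ in each variable. For $s\in\{0,\dots,q-1\}^N$, let $\sigma(s)$ be the string $\sigma_1^{s_1}\cdots\sigma_N^{s_N}$, padded with blanks to a common length $b$.

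Cut the free positions into windows of $b|\Gamma|^d$ consecutive positions, ignoring a remainder. By the pigeonhole principle, each window has $b$ positions $i$ at which the $d$ structured functions have the same tuple of prefix products $c_0\cdots c_{i-1}$. Between two of these positions, the constants of each structured function multiply to $1$. The \emph{planted} distribution on the window writes $\sigma(s)$ in these $b$ positions, for uniform $s$, and writes blanks elsewhere.

The uniform distribution on a window is a mixture in which the planted distribution has weight $|A|^{-b|\Gamma|^d}$. Sample the windows independently through these mixtures. With probability $1-o(1)$, some window is planted. Condition on which windows are planted, and on the contents of all positions outside the first planted window.

Write $\phi(\sigma_j)=1+n_j$. For some fixed $\alpha,\beta\in\Gamma$, each structured function now equals
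\[
\lambda\big(\alpha(1+n_1)^{s_1}\cdots(1+n_N)^{s_N}\beta\big)
=\sum_{a}\lambda\big(\alpha n_1^{a_1}\cdots n_N^{a_N}\beta\big)\prod_j\binom{s_j}{a_j}.
\]
By Step 1, the terms with $\sum_je_ja_j>d$ vanish. So $Q$ lies in $\mc W_d$ as a function of $s$.

Each $t_j$ is a constant plus an odd multiple of $s_j$. Hence $t$ is uniform modulo $q$, which proves the first assertion of the lemma. Moreover, $s_j$ is congruent modulo $q$ to an integer affine function of $t_j$. For $a\le d<q$, it follows that $\binom{s_j}a\bmod2$ is a combination of the $\binom{t_j}{a'}\bmod2$ with $a'\le a$. Thus $Q$ also lies in $\mc W_d$ as a function of $t$, and its conditional correlation with $G(t)$ is at most $\cor_d(G)$. Averaging over the conditioning and over the boxes proves the second assertion. \qed

\end{document}
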